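\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\src}{{\operatorname{s}}}
\newcommand{\trg}{{\operatorname{t}}}
\newcommand{\Iso}{{\operatorname{Iso}}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{Primary 22A22; Secondary 58H05, 58A40, 58D27}
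\keywords{diffeology, groupoid, Morita equivalence, versality, Hilbert's fifth problem}

\begin{document}

\title{Recognising Lie Groupoids among Diffeological Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which diffeological groupoids are Morita equivalent to Lie groupoids. For a groupoid whose arrows locally form a subset of a Fr\'echet space, we prove a representability theorem in the manner of Artin, whose main hypothesis is that finite-dimensional versal families of objects and of arrows exist point by point. We also prove an analogue of Hilbert's fifth problem: a groupoid over a manifold with submersive source is Lie if and only if its arrow space is locally euclidean and smooth functions locally separate its points.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}
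%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many groupoids in geometry carry a diffeology long before one knows whether they carry the structure of a manifold. This is so for a group of diffeomorphisms or gauge transformations acting on the solutions of a differential equation, for the holonomy groupoid of a singular foliation \cite{AS}, for the integration of a Lie algebroid \cite{Vil}, and for the image of a morphism of Lie groupoids. Diffeology has also recently been applied to moduli stacks \cite{AR}. In each case one wants to know whether the groupoid is Lie, at least up to Morita equivalence, since this is what makes the tools of Lie theory available. The question is normally settled by building an atlas with methods particular to the problem; see \cite{Par} for a recent instance.

Morita equivalence of diffeological groupoids was developed by van der Schaaf \cite{vdS}. Answering a question of his, Watts \cite{Wat} proved that Lie groupoids form an essentially full sub-bicategory of diffeological groupoids. Being Lie is therefore a \emph{property} of a Morita equivalence class, and it remains to say which classes have it. There are two classical models for an answer. One is the solution of Hilbert's fifth problem \cite{Gle,MZ}, which recognises Lie groups by their topology. The other is Artin's representability theorem \cite{Art}, which recognises algebraic stacks by their versal deformations. For groupoids, the closest results we know concern special classes: the holonomy groupoids studied by Debord \cite{Deb01,Deb13} and Androulidakis--Zambon \cite{AZ}, and the transitive topological groupoids studied by Ra\'zny \cite{Raz}. We know of no general criterion.

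In this paper we give criteria of both kinds. Call a diffeological space \emph{sub-Fr\'echet} if it is locally diffeomorphic to a subset of a Fr\'echet space; the subset may be arbitrary. Theorem~\ref{t:hilbert} treats a diffeological groupoid over a manifold with submersive source. It says that the groupoid is Lie as soon as its arrow space is locally euclidean and locally separated by smooth functions, or is both sub-Fr\'echet and a quotient of a cartesian open set. In contrast with the classical problem, the smooth functions must be assumed, and the main difficulty is that the source fibres may change dimension from point to point. Theorem~\ref{t:artin} assumes no manifold at all. It says that a sub-Fr\'echet groupoid with Lindel\"of orbit space is Morita equivalent to a Lie groupoid provided each object has a finite-dimensional versal family, and the arrows between members of this family have one at the unit. Nothing is assumed about how these families vary with the object: openness of versality is part of the conclusion. Theorem~\ref{t:image} then describes the essential image of Watts' inclusion.

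Neither tame estimates nor an infinite-dimensional inverse function theorem are available in this generality. In their place we use the fact that a subset of a Fr\'echet space has a great many plots, since any sequence of sufficiently small loops can be spliced into a single smooth curve. Lifting such curves forces the uniformity that we did not assume. In Section~\ref{s:fibres} we use the multiplication to control one source fibre. In Section~\ref{s:manifold} we pass to the nearby fibres and prove Theorem~\ref{t:hilbert}. Section~\ref{s:versal} contains the two theorems on Morita equivalence. Section~\ref{s:apps} gives applications, and examples which delimit the hypotheses.

Section~\ref{s:prelim} fixes our terminology. We refer the reader to \cite{IZ} for diffeology, and to \cite{Wat} for diffeological groupoids, weak equivalences and Morita equivalence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
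\section{Preliminaries}\label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Manifolds are Hausdorff and second-countable, and their components may have different dimensions. As in \cite{Wat}, the arrow space of a Lie groupoid is exempt from the first two conditions. Every diffeological space carries its D-topology, in which a set is open if its preimage under every plot is open. Subsets carry the subset diffeology. The plots of a Fr\'echet space are the smooth maps in the usual sense.

The domain of a plot $p$ is denoted $U_p$. A \textbf{plot through $x$} is a plot with $0\in U_p$ and $p(0)=x$, and a \textbf{curve} is a plot with one-dimensional domain. A plot $q$ \textbf{factors through} a plot $w$ \textbf{at} $n\in U_w$ if $q=w\circ\ell$ near $0$ for a smooth map $\ell$ with $\ell(0)=n$.

\begin{definition}[Local Properties]\label{d:local}
A diffeological space $X$ is
\begin{enumerate}
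\item \textbf{locally euclidean at $x$} if an open neighbourhood of $x$ is homeomorphic to an open subset of some $\RR^n$;
\item \textbf{functionally separated at $x$} if $x$ has an open neighbourhood $O$ whose points are separated by the smooth functions $O\to\RR$;
\item \textbf{sub-Fr\'echet at $x$} if an open neighbourhood of $x$ is diffeomorphic to a subset of a Fr\'echet space;
\item \textbf{finitely generated at $x$} if there is one plot $w$ such that every plot through $x$ factors through $w$ at some point.
\end{enumerate}
We omit ``at $x$'' when the property holds at every point.
\end{definition}

Manifolds have all four properties. Fr\'echet manifolds are sub-Fr\'echet, as are subsets and finite products of sub-Fr\'echet spaces. A sub-Fr\'echet space is functionally separated, by the Hahn--Banach theorem. A quotient of an $n$-manifold is finitely generated, since countably many charts can be placed side by side in one cartesian space.

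\begin{definition}[Submersion]\label{d:submersion}
A smooth map $\pi$ from a diffeological space $X$ to a manifold is a \textbf{submersion at $x$} if every plot through $x$ factors through some plot $w$ at a point where $\pi\circ w$ is a submersion. It is a \textbf{submersion} if this holds for all $x$.
\end{definition}

When $X$ is a manifold, this is the usual notion; see \cite{Ahm} for related ones. Applying the definition to constant plots shows that a submersion has a local section through every point, so a surjective submersion is a local subduction. If $N\to X$ is a subduction from a manifold whose composite with $\pi$ is a submersion, then $\pi$ is a submersion. For instance, the source of a holonomy groupoid is a submersion. We will often use the following fact: if $q$ factors through $w$ at $n$, and $\pi\circ q$ is a submersion at $0$, then $\pi\circ w$ is a submersion at $n$.

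\begin{definition}[Isomorphism Spaces]\label{d:iso}
Let $\calG=(\calG_1\toto\calG_0)$ be a diffeological groupoid, with source $\src$, target $\trg$ and units $1_x$. For smooth maps $p\colon U\to\calG_0$ and $q\colon V\to\calG_0$, put
$$\Iso(p,q):=\{(u,v,g)\in U\times V\times\calG_1\mid g\colon p(u)\to q(v)\}.$$
For $f\colon M\to\calG_0$, the \textbf{pullback groupoid} is $f^*\calG:=(\Iso(f,f)\toto M)$. The natural functor $f^*\calG\to\calG$ is a weak equivalence exactly when
$$\Psi_f\colon\{(z,g)\in M\times\calG_1\mid f(z)=\trg(g)\}\to\calG_0\colon(z,g)\mapsto\src(g)$$
is a subduction.
\end{definition}

The next lemma collects what we need from \cite{Wat}.

\begin{lemma}\label{l:watts}
Let $\calG$ be a diffeological groupoid.
\begin{enumerate}
\item If $\Psi_f$ is a subduction, then it is a local subduction if and only if the source of $f^*\calG$ is one.
\item $\calG$ is Morita equivalent to a Lie groupoid if and only if there is a smooth map $f\colon M\to\calG_0$ from a manifold such that $\Psi_f$ is a subduction and $f^*\calG$ is a Lie groupoid.
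\end{enumerate}
\end{lemma}

\begin{proof}
The first item is \cite[Lemma 5.5(1)]{Wat}. In the second, sufficiency is clear, and necessity is the construction of \cite[Proposition 5.8]{Wat}, which we recall. Take weak equivalences $\varphi\colon\calK\to\calH$ and $\psi\colon\calK\to\calG$ with $\calH$ Lie and $\varphi_0$ a subduction. Let $M$ be the disjoint union of a countable open cover of $\calH_0$ over whose members $\varphi_0$ has sections. Let $j\colon M\to\calK_0$ be given by these sections, and put $f:=\psi_0\circ j$. Then $f^*\calG\cong j^*\calK\cong(\varphi_0\circ j)^*\calH$, and the last is a Lie groupoid mapping to $\calH$ by a weak equivalence. By the 3 for 2 property \cite[Lemma 3.6]{Wat}, $f^*\calG\to\calG$ is a weak equivalence.
\end{proof}

Finally, we need a form of the general curve lemma of \cite[12.2]{KM}. Let $E$ be a Fr\'echet space with defining seminorms $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$. A smooth map $c\colon\RR\times\RR^a\to E$, with $a\geq0$, is \textbf{$j$-small} if $c(u,v)=0$ for $|u|\ge1$ and
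$$\max_{|\alpha|\le j}\,\sup\|\partial^\alpha c\|_j<2^{-j^2}.$$
Put $u_j:=2^{-j}$ and $\delta_j:=2^{-j-2}$. Fix a smooth $\rho\colon\RR\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and put $\kappa(u):=u\rho(u)$.

\begin{lemma}[Splicing]\label{l:splice}
If $c_j$ is $j$-small for each $j\ge1$, then the \textbf{splice}
$$c(u,v):=\sum_jc_j\big((u-u_j)/\delta_j,\,v\big)$$
is smooth. It vanishes along $u=0$, and each of its values is a value of some $c_j$.
\end{lemma}

\begin{proof}
The intervals $|u-u_j|\le\delta_j$ are disjoint and accumulate only at $0$. Over the $j$th interval, for $j\ge k$, each derivative of $c$ of order at most $k$ has $k$th seminorm at most $2^{k(j+2)-j^2}$. This is $o(u_j^n)$ for every $n$. Hence $c$ is smooth, and all of its derivatives vanish along $u=0$.
\end{proof}

Thus, if the $c_j$ take values in a subset $X\subseteq E$, then their splice is a plot of $X$.

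%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Source Fibres}\label{s:fibres}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\calG$ is a diffeological groupoid whose object space is a manifold. We fix an object, identify a neighbourhood of it with $\RR^m$ so that the object is $0$, and write $1:=1_0$ and $F:=\src^{-1}(0)$. We assume that $\src$ is a submersion at $1$.

We first produce families of local bisections, following the use of bisubmersions in \cite{AS}, and multiply by them.

\begin{lemma}\label{l:amalgam}
Let $q$ be a plot of $\calG_1$ through $1$.
\begin{enumerate}
\item The plot $q$ factors through a plot $w$ at a point where both $\src\circ w$ and $\trg\circ w$ are submersions.
\item If $p$ is a plot of $F$ through $1$, then there is a plot $W$ of $\calG_1$ such that, for small $u$ and $v$,
$$W(u,0)=q(u),\qquad W(0,v)=p(v),\qquad\src(W(u,v))=\src(q(u)).$$
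\end{enumerate}
\end{lemma}

\begin{proof}
Factor $q$ through a plot $w'$ at a point where $\src\circ w'$ is a submersion. Inversion fixes $1$, so $\trg$ is also a submersion at $1$. Hence $w'$ in turn factors through a plot $w$ at a point where $\trg\circ w$ is a submersion, and $\src\circ w$ is automatically a submersion there. This proves (1).

For (2), apply (1) to $p$. The kernels of the derivatives of $\src\circ w$ and $\trg\circ w$ both have codimension $m$, so they have a common complement. We can therefore choose coordinates $(x,b)$ on $U_w$, centred at the given point, in which $\src(w(x,b))=x$ and $\psi(x):=\trg(w(x,0))$ is a local diffeomorphism. Then $p(v)=w(0,b(v))$ with $b(0)=0$. Put
$$\beta_v(x):=w\big(\psi^{-1}(x),b(v)\big)\cdot w\big(\psi^{-1}(x),0\big)^{-1}.$$
This arrow has source $x$, and we have $\beta_0(x)=1_x$ and $\beta_v(0)=p(v)$. Take $W(u,v):=\beta_v\big(\trg(q(u))\big)\cdot q(u)$.
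\end{proof}

\begin{definition}[Rank]\label{d:rank}
The \textbf{velocity} of a curve $c$ through an arrow $g$ is the linear functional $\eta\mapsto(\eta\circ c)'(0)$ on germs at $g$ of smooth functions on $\calG_1$. Let $T_g$ be the set of velocities of curves through $g$ that lie in the source fibre of $g$. When $T_{1_x}$ is a vector space, its dimension is the \textbf{rank} of $\calG$ at $x$.
\end{definition}

The set $T_1$ is a vector space. Indeed, it is closed under scaling, and if $p$ and $q$ are curves of $F$ through $1$, then the sum of their velocities is the velocity of $u\mapsto W(u,u)$. For a Lie groupoid, we recover the rank of its Lie algebroid.

Let $r$ be any integer with $0\le r\le\dim T_1$. There are an open neighbourhood $O\subseteq\src^{-1}(\RR^m)\cap\trg^{-1}(\RR^m)$ of $1$ and a smooth map $h\colon O\to\RR^r$, with $h(1)=0$, such that the linear map $dh\colon T_1\to\RR^r\colon\xi\mapsto(\xi h_1,\dots,\xi h_r)$ is surjective. Put
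$$d:=m+r,\qquad\pi:=(\src,h)\colon O\to\RR^d.$$
We are free to shrink $O$. Our aim is to show that $\pi$ is a chart when $r$ is the rank.

\begin{definition}[Box]\label{d:box}
A \textbf{box} is a plot $w\colon Y\times B\to O$ through $1$, where $Y\subseteq\RR^d$ and $B$ are open balls about the origin, such that $\pi(w(y,b))=y$ and $\trg\circ w$ is a submersion.
\end{definition}

If a plot $w$ satisfies $w(n)=1$, and $\pi\circ w$ and $\trg\circ w$ are submersions at $n$, then $w$ restricts to a box in suitable coordinates centred at $n$.

\begin{lemma}\label{l:boxes}
Every plot through $1$ factors through a box at the origin. In particular, there is a smooth map $\phi\colon Y\to O$, on an open ball about $0\in\RR^d$, with $\phi(0)=1$ and $\pi\circ\phi=\mathrm{id}$.
\end{lemma}

\begin{proof}
Choose $r$ curves of $F$ whose velocities are sent by $dh$ to a basis. Repeated use of Lemma~\ref{l:amalgam}(2) combines them into a plot $p$ of $F$ through $1$ such that $h\circ p$ is a submersion at $0$. Let $q$ be a plot through $1$. By Lemma~\ref{l:amalgam}(1), we may assume that $\src\circ q$ and $\trg\circ q$ are submersions at $0$. Let $W$ be given by Lemma~\ref{l:amalgam}(2). The derivative of $\pi\circ W$ at the origin maps the $v$-directions onto $0\times\RR^r$, and its first component maps the $u$-directions onto $\RR^m$. So $\pi\circ W$ is a submersion at the origin, as is $\trg\circ W$, and $W$ restricts to the required box $w$. Put $\phi(y):=w(y,0)$.
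\end{proof}

\begin{lemma}\label{l:rigid}
Suppose that the rank at $0$ is finite and equal to $r$, and that smooth functions separate the points of $O$. Let $w\colon Y\times B\to O$ be a box, and let $y=(x,a)\in Y$. If the rank at $x$ is $r$, then $w(y,\cdot)$ is constant. In particular, $w(0,b)=1$ for all $b\in B$.
\end{lemma}

\begin{proof}
Fix $b\in B$ and put $g:=w(y,b)$. Choose an $m$-dimensional submanifold through $(y,b)$ transverse to the fibres of both $\src\circ w$ and $\trg\circ w$. It yields a local section $\beta$ of $\src$ with $\beta(x)=g$, such that $\trg\circ\beta$ is a diffeomorphism $V\to V'$ of open sets. The map $k\mapsto\beta(\trg(k))\cdot k$ is a diffeomorphism $\trg^{-1}(V)\to\trg^{-1}(V')$ that preserves the source and sends $1_x$ to $g$. Hence $T_g$ is a vector space of dimension $r$. Varying $a$ shows that $dh\colon T_g\to\RR^r$ is surjective, and so it is injective.

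Now let $b$ move along a curve in $B$. Then $w(y,b)$ moves in one source fibre with $h$ constant, so its velocity is always zero. Thus every smooth function on $O$ is constant on $w(\{y\}\times B)$, and this set is a point.
\end{proof}

\begin{remark}\label{r:joris}
It matters that velocities are measured with all smooth functions, even if $\calG_1$ is a subset of a vector space. By a theorem of Joris \cite{Jor}, the map $u\mapsto(u^2,u^3)$ is a diffeomorphism from $\RR$ onto a subset of the plane. So the charts we construct need not be immersions into the ambient space.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groupoids over a Manifold}\label{s:manifold}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Lemma~\ref{l:rigid} controls the source fibre over $0$, but the nearby fibres could still be larger. In this section we rule this out.

\begin{definition}[Lie at a Point]\label{d:lie at}
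A diffeological groupoid over a manifold is \textbf{Lie at} an object $x$ if $1_x$ has an open neighbourhood that is a manifold on which $\src$ is a submersion.
\end{definition}

This is an open condition on $x$. Using inversion, we can shrink the neighbourhood so that $\trg$ is also a submersion on it.

\begin{proposition}[Charts at a Unit]\label{p:chart}
Let $\calG$ be a diffeological groupoid over a manifold whose source is a submersion at $1_x$. Then $\calG$ is Lie at $x$ in each of the following cases.
\begin{enumerate}
\item $\calG_1$ is locally euclidean and functionally separated at $1_x$.
\item $\calG_1$ is sub-Fr\'echet and finitely generated at $1_x$.
\item $\calG_1$ is sub-Fr\'echet at $1_x$, and the rank is defined, finite and constant near $x$.
\end{enumerate}
\end{proposition}

To prove this we need two lemmas that do not involve groupoids. In both of them, $X$ is a subset of a Fr\'echet space $E$ containing $0$, and $\pi\colon X\to\RR^d$ is a smooth map with $\pi(0)=0$. We say that $\pi$ is \textbf{injective along curves} if for every curve $c$ of $X$ through $0$ there is an open interval $I\ni0$ such that $\pi$ is injective on the set $c(I)$.

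\begin{lemma}\label{l:open}
Suppose that $\pi$ is injective along curves and has a smooth section $\phi\colon Y\to X$ over an open ball about $0$, with $\phi(0)=0$. Then $\phi$ restricts to a diffeomorphism from a neighbourhood of $0$ onto an open subset of $X$.
\end{lemma}

\begin{proof}
Call $y\in Y$ \emph{good} if every plot $q$ through $\phi(y)$ equals $\phi\circ\pi\circ q$ near $0$. If all points of an open ball $Y'$ are good, then $\phi(Y')$ is open and $\pi$ is a smooth inverse of $\phi$ on it. Suppose instead that there are points arbitrarily close to $0$ that are not good.

Put $L_y(u):=\phi(\rho(u)y)$. For each $j\geq 1$ there is an open neighbourhood $Y_j$ of $0$ such that $L_y$ is $(2j+1)$-small for all $y\in Y_j$. Choose $y\in Y_j$ that is not good, and a plot $q$ witnessing this. There are arbitrarily small $v$ for which $g_j:=q(v)$ differs from $\phi(\pi(g_j))$. Define
$$c_{2j}(u):=\begin{cases}q(\rho(4u)v)&\text{if }|u|\le\frac12,\\ L_y(u)&\text{if }|u|\ge\frac14,\end{cases}\qquad\qquad c_{2j+1}:=L_{\pi(g_j)}.$$
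The two formulas for $c_{2j}$ both equal $\phi(y)$ on the overlap. If $v$ is small enough, then $c_{2j}$ is $2j$-small and $\pi(g_j)\in Y_j$. Put $c_1:=0$, and let $c$ be the splice. Then $c(u_{2j})=g_j$ and $c(u_{2j+1})=\phi(\pi(g_j))$ are distinct points with the same image under $\pi$, for every $j$. This contradicts the hypothesis.
\end{proof}

The next lemma is the heart of the matter. Its proof builds a curve that travels along the fibres of $\pi$ too fast to be lifted to any of the given plots.

\begin{lemma}\label{l:fast}
Let $B\subseteq\RR^k$ be the open ball of radius $3$ about the origin. Let $w_i\colon Y_i\times B\to X$, for $i\ge1$, be plots, where each $Y_i\subseteq\RR^d$ is an open ball about $0$, such that
$$\pi(w_i(y,b))=y\qquad\text{and}\qquad w_i(0,b)=0.$$
Suppose that every curve through $0$ factors through some $w_i$ at a point $(0,b)$ with $|b|<1$. Then $\pi$ is injective along curves.
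\end{lemma}

\begin{proof}
It suffices to show, for each $i$, that $w_i(y,\cdot)$ is constant on $\{|b|\le1\}$ for all sufficiently small $y$. Indeed, a curve $c$ factoring through $w_i$ as above then satisfies $c(u)=w_i(\pi(c(u)),0)$ for small $u$. Suppose that this fails for some $w_i$; after renumbering, it fails for $w_1$.

For $|b|\le1$ and a unit vector $e\in\RR^k$, consider the loop
\begin{equation}\label{e:loop}
u\longmapsto w_i\big(\rho(u)y,\;b+\kappa(u)e\big).
\end{equation}
It vanishes for $|u|\ge1$, and vanishes identically when $y=0$. So its derivatives tend to $0$ as $y\to0$, uniformly in $u$, $b$ and $e$. For each $j$ we can therefore choose $y_j\in Y_1\cap\dots\cap Y_j$ such that $w_1(y_j,\cdot)$ is not constant on $\{|b|\le1\}$, and such that \eqref{e:loop} with $y=y_j$ is $j$-small for \emph{all} $i\le j$, $b$ and $e$.

Choose a continuous linear functional $\lambda_j$ on $E$ such that $\lambda_j\circ w_1(y_j,\cdot)$ is not constant on $\{|b|\le1\}$. Then
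$$\mu_j:=\max\big\{\partial_b(\lambda_j\circ w_i)(y_j,b)\cdot e\;\big|\;i\le j,\ |b|\le1,\ |e|=1\big\}$$
is positive. Let $c_j$ be the loop \eqref{e:loop} with $y=y_j$ and with $(i,b,e)$ attaining this maximum. Let $c$ be the splice of the $c_j$. Near $u_j$ we have $\pi\circ c=y_j$, and
$$(\lambda_j\circ c)'(u_j)=\mu_j/\delta_j.$$

By hypothesis, $c(u)=w_i(y(u),b(u))$ near $0$ for some $i$, with $y$ and $b$ smooth and $|b(0)|<1$. Take $j\ge i$ so large that this formula holds near $u_j$ and $|b(u_j)|<1$. Since $y=\pi\circ c$ is constant near $u_j$,
$$\mu_j/\delta_j=\partial_b(\lambda_j\circ w_i)\big(y_j,b(u_j)\big)\cdot b'(u_j)\le\mu_j\,|b'(u_j)|.$$
Thus $|b'(u_j)|\ge1/\delta_j\to\infty$, contradicting the smoothness of $b$ at $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:chart}]
We use the notation of Section~\ref{s:fibres}, with $x=0$. In all cases we may assume that smooth functions separate the points of $O$. It suffices to show that, when $r$ is the rank, the section $\phi$ of Lemma~\ref{l:boxes} maps a neighbourhood of $0$ onto an open set. For $\pi$ is then a chart near $1$, in which $\src$ is a projection.

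\emph{Case} (1). We may assume that $O$ is homeomorphic to an open subset of $\RR^n$. For every $r\le\dim T_1$, the map $\phi$ is a continuous injection of a $d$-ball into $O$, so $m+r\le n$ by invariance of domain. Hence the rank is finite, and we take $r$ to be the rank.

We claim that $1$ is isolated in $\pi^{-1}(0)$. Otherwise there is a sequence $g_j\to1$ with $g_j\ne1$ and $\pi(g_j)=0$. The set $A:=\{g_j\}$ is not closed in $O$, while $A\cup\{1\}$ is closed. By the definition of the D-topology, there is a plot $q$ through $1$ such that $0$ lies in the closure of $q^{-1}(A)$. Factor $q$ through a box $w$. If $u$ is small and $q(u)\in A$, then $q(u)=w(0,b)$ for some $b$, and this equals $1$ by Lemma~\ref{l:rigid}. This contradiction proves the claim.

Shrink $O$ and $Y$ so that $\pi^{-1}(0)=\{1\}$ and $\phi(Y)\subseteq O$. In singular homology, the composite
$$H_d(Y,Y\setminus\{0\})\xrightarrow{\ \phi_*\ }H_d(O,O\setminus\{1\})\xrightarrow{\ \pi_*\ }H_d(\RR^d,\RR^d\setminus\{0\})\cong\ZZ$$
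is an isomorphism by excision. So the middle group is non-zero, which forces $n=d$. By invariance of domain, $\phi$ is open.

In the remaining cases, we identify $O$ with a subset $X$ of a Fréchet space so that $1$ corresponds to $0$.

\emph{Case} (2). Let $w$ be a plot through which all plots through $1$ factor. For any $r\le\dim T_1$, let $S$ be the set of points of $w^{-1}(1)$ at which $\pi\circ w$ and $\trg\circ w$ are submersions. Every box factors through $w$, necessarily at a point of $S$. By Lemma~\ref{l:boxes}, every plot through $1$ therefore factors through $w$ at a point of $S$. In particular $S$ is non-empty, so $m+r\le\dim U_w$. Hence the rank is finite, and we take $r$ to be the rank.

About each point of $S$, choose coordinates in which $w$ restricts to a box whose ball $B$ has radius $3$. Since $S$ is Lindel\"of, it is covered by the open subsets $\{|b|<1\}$ of countably many of these coordinate neighbourhoods. By Lemma~\ref{l:rigid}, the corresponding boxes satisfy the hypotheses of Lemma~\ref{l:fast}. So $\pi$ is injective along curves, and Lemma~\ref{l:open} applies.

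\emph{Case} (3). Take $r$ to be the rank. By Lemma~\ref{l:rigid}, every box $w(y,b)$ is independent of $b$ for small $y$. Since every curve through $1$ factors through a box, $\pi$ is injective along curves, and Lemma~\ref{l:open} applies again.
\end{proof}

It remains to move away from the units.

\begin{lemma}\label{l:units}
A diffeological groupoid over a manifold is a Lie groupoid if its source is a local subduction and it is Lie at every object.
\end{lemma}

\begin{proof}
Let $g\colon x\to x'$ be an arrow, and let $\beta\colon V\to\calG_1$ be a local section of $\src$ with $\beta(x)=g$. The map $g'\mapsto\big(g'\cdot\beta(\src(g'))^{-1},\,\src(g')\big)$ is a diffeomorphism from $\src^{-1}(V)$ onto
$$\{(k,z)\in\calG_1\times V\mid\src(k)=\trg(\beta(z))\},$$
sending $g$ to $(1_{x'},x)$. Near this point, the latter space is the pullback of a submersion of manifolds. So it is a manifold there, and $z$ is a submersion. Thus $\calG_1$ is locally a manifold and $\src$ is a submersion. By inversion, so is $\trg$.
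\end{proof}

We arrive at our analogue of Hilbert's fifth problem.

\begin{theorem}[Recognition of Lie Groupoids]\label{t:hilbert}
Let $\calG$ be a diffeological groupoid over a manifold whose source is a submersion. The following are equivalent.
\begin{enumerate}
\item $\calG$ is a Lie groupoid.
\item $\calG_1$ is locally euclidean and functionally separated.
\item $\calG_1$ is sub-Fr\'echet and finitely generated.
\item $\calG_1$ is sub-Fr\'echet, and the rank is finite and locally constant.
\end{enumerate}
It suffices to check the conditions on $\calG_1$ at the units.
\end{theorem}

\begin{proof}
A Lie groupoid satisfies (2), (3) and (4). Each converse follows from Proposition~\ref{p:chart} and Lemma~\ref{l:units}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Versality \& Morita Equivalence}\label{s:versal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now allow the object space to be arbitrary, and we no longer assume that any map is a submersion. The following is the diffeological form of a familiar notion from deformation theory \cite{Kur,Art}.

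\begin{definition}[Versality]\label{d:versal}
Let $\calG$ be a diffeological groupoid, and let $f\colon M\to\calG_0$ be a smooth map from a manifold. A \textbf{lift to $f$} of a plot $p$ of $\calG_0$ is a pair of smooth maps $\ell$ and $g$, defined near $0\in U_p$ and taking values in $M$ and $\calG_1$, such that $g(u)\colon p(u)\to f(\ell(u))$. The lift is \textbf{based at} $(\ell(0),g(0))$. The map $f$ is \textbf{versal at} $z\in M$ if for every plot $p$ and every arrow $g_0\colon p(0)\to f(z)$ there is a lift of $p$ based at $(z,g_0)$.
\end{definition}

Thus $\Psi_f$ is a local subduction exactly when $f$ meets every orbit and is versal at every point. Viewing a diffeological space as a trivial groupoid, a plot $w$ is versal at $0$ exactly when every plot through $w(0)$ factors through $w$ at $0$. We then call $w$ a \textbf{versal plot through} $w(0)$.

\begin{definition}[Finite Type]\label{d:finite type}
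A diffeological groupoid $\calG$ is of \textbf{finite type at} $x\in\calG_0$ if there is a plot $f$ through $x$ that is versal at $0$, and the space $\Iso(f,f)$ has a versal plot through the unit $1_0$.
\end{definition}

The second requirement is where Section~\ref{s:manifold} enters.

\begin{lemma}\label{l:versal lie}
Let $f\colon M\to\calG_0$ be a smooth map from a manifold, and let $z\in M$. If $\Iso(f,f)$ is sub-Fr\'echet at $1_z$ and has a versal plot through $1_z$, then $f^*\calG$ is Lie at $z$.
\end{lemma}

\begin{proof}
Let $w$ be the versal plot. The unit map of $f^*\calG$ near $z$ factors through $w$ at $0$, so $\src\circ w$ is a submersion at $0$. Since all plots through $1_z$ factor through $w$ at $0$, the source of $f^*\calG$ is a submersion at $1_z$ and $\Iso(f,f)$ is finitely generated there. Apply Proposition~\ref{p:chart}(2).
\end{proof}

Next we show that versality can be tested on curves.

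\begin{lemma}\label{l:curves}
Let $f'$ be a plot through $x$ that is versal at $0$, with $(f')^*\calG$ Lie at $0$. Let $f$ be a plot with $f(z)=x$, and suppose that every curve through $x$ has a lift to $f$ based at $(z,1_x)$. Then $f$ is versal at $z$, and $f^*\calG$ is Lie at $z$.
\end{lemma}

\begin{proof}
By the versality of $f'$, after shrinking $U_f$ about $z$ there are smooth maps $\ell$ and $g$ with $g(y)\colon f(y)\to f'(\ell(y))$, $\ell(z)=0$ and $g(z)=1_x$. Let $\Omega\subseteq\Iso(f',f')$ be an open neighbourhood of $1_0$ that is a manifold on which source and target are submersions. Then
$$Z:=\{(y,k)\in U_f\times\Omega\mid\ell(y)=\trg(k)\}$$
is a manifold. Define $\Theta\colon Z\to U_{f'}$ by $\Theta(y,k):=\src(k)$. Regarding $k$ as an arrow of $\calG$, we have
\begin{equation}\label{e:arrow}
g(y)^{-1}k\colon f'(\Theta(y,k))\to f(y).
\end{equation}

Let $\gamma$ be a curve through $0$ in $U_{f'}$, and let $(\sigma,e)$ be a lift of $f'\circ\gamma$ to $f$ based at $(z,1_x)$. Then $k(v):=\big(\gamma(v),\,\ell(\sigma(v)),\,g(\sigma(v))e(v)\big)$ is a curve of $\Iso(f',f')$ through $1_0$. For small $v$, the pair $(\sigma,k)$ is a curve in $Z$ that $\Theta$ maps to $\gamma$. Hence $\Theta$ is a submersion at $(z,1_0)$. By \eqref{e:arrow}, a local section of $\Theta$ through this point gives a lift of $f'$ to $f$ based at $(z,1_x)$. Composing lifts shows that $f$ is versal at $z$.

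Finally, sending $(y_1,y_2,e)$ to $\big(y_1,(y_2,k)\big)$, where $k:=(\ell(y_1),\ell(y_2),g(y_2)\,e\,g(y_1)^{-1})$, identifies a neighbourhood of $1_z$ in $\Iso(f,f)$ with the pullback of $\Theta$ along $\ell$. So $f^*\calG$ is Lie at $z$.
\end{proof}

In Artin's theorem, openness of versality is a hypothesis, or is extracted from an obstruction theory. Here it is automatic. Our argument combines the bad deformations at a sequence of points into a single deformation; this idea has an algebraic counterpart in the treatment of strong formal effectiveness in \cite{Stacks}.

\begin{proposition}[Openness of Versality]\label{p:openness}
Suppose that $\calG_1$ is sub-Fr\'echet and that $\calG$ is of finite type at every object. If a plot $f$ is versal at $0$, then for all $z$ near $0$ the plot $f$ is versal at $z$ and $f^*\calG$ is Lie at $z$.
\end{proposition}

\begin{proof}
The spaces $\Iso(p,q)$, for plots $p$ and $q$, are sub-Fr\'echet. So by Lemma~\ref{l:versal lie}, through every object there passes a plot $f'$ as in Lemma~\ref{l:curves}. That lemma shows first that $f^*\calG$ is Lie at $0$. It also reduces the proposition to the following claim: for $z$ near $0$, every curve through $f(z)$ has a lift to $f$ based at $(z,1_{f(z)})$.

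Suppose that the claim fails at points arbitrarily close to $0$. The unit map is an induction, so $\calG_0$ is sub-Fr\'echet. Identify an open neighbourhood of $f(0)$ with a subset of a Fr\'echet space $E$, so that $f(0)=0$. For each $j$, choose a point $z_j$ at which the claim fails, so close to $0$ that $u\mapsto\big(\rho(u)z_j,\,f(\rho(u)z_j)\big)$ is $j$-small as a map into $\RR^{\dim U_f}\times E$. Let $q_j$ be a curve through $f(z_j)$ that has no lift based at $(z_j,1_{f(z_j)})$. Define
$$P_j(u,v):=\begin{cases}q_j\big(\eps_j\,\rho(4u)\,\kappa(v)\big)&\text{if }|u|\le\frac12,\\ f(\rho(u)z_j)&\text{if }|u|\ge\frac14,\end{cases}$$
with $\eps_j>0$ so small that $(u,v)\mapsto(\rho(u)z_j,P_j(u,v))$ is still $j$-small. Splicing these maps gives a curve $\gamma$ through $0$ in $U_f$, and a plot $P$ of $\calG_0$, such that
$$P(u,0)=f(\gamma(u)),\qquad\gamma(u_j)=z_j,\qquad P(u_j,v)=q_j(\eps_jv)\quad\text{for }|v|\le\tfrac12.$$

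Let $(\ell,g)$ be a lift of $P$ to $f$ based at $(0,1_{f(0)})$. Then $u\mapsto(\gamma(u),\ell(u,0),g(u,0))$ is a curve of $\Iso(f,f)$ through $1_0$. For large $j$, its value at $u_j$ lies in a neighbourhood of $1_0$ that is a manifold on which the target is a submersion. So there is a curve of $\Iso(f,f)$ of the form
$$v\longmapsto\big(\ell'(v),\,\ell(u_j,v),\,k(v)\big),\qquad\ell'(0)=z_j,\quad k(0)=g(u_j,0).$$
The arrows $k(v)^{-1}g(u_j,v)\colon q_j(\eps_jv)\to f(\ell'(v))$ give, after rescaling $v$, a lift of $q_j$ based at $(z_j,1_{f(z_j)})$. This is a contradiction.
\end{proof}

We can now prove the representability theorem. The orbit space is a Morita invariant \cite[Proposition 7.2]{Wat}, so it must be Lindel\"of if $\calG$ is to be equivalent to a Lie groupoid. This assumption serves only to make the atlas second-countable.

\begin{theorem}[Representability]\label{t:artin}
Let $\calG$ be a diffeological groupoid with sub-Fr\'echet arrow space and Lindel\"of orbit space. The following are equivalent.
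\begin{enumerate}
\item $\calG$ is of finite type at every object.
\item $\calG$ is Morita equivalent to a Lie groupoid, and its source is a local subduction.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Given a plot $p$ and an arrow $g_0\colon p(0)\to x$, lift $p$ to a versal plot through $x$. This extends $g_0$ to a plot of arrows with source $p$, so the source is a local subduction.

By Proposition~\ref{p:openness}, through each object $x$ there passes a plot $f_x$ that is versal at every point of its domain, with $f_x^*\calG$ Lie at every point. By versality, the union of the orbits meeting the image of $f_x$ is open in $\calG_0$, so its image in the orbit space is open. Hence countably many of the $f_x$ together meet every orbit. Let $f\colon M\to\calG_0$ be their disjoint union. Then $\Psi_f$ is a local subduction, so the source of $f^*\calG$ is a local subduction by Lemma~\ref{l:watts}(1). By Lemma~\ref{l:units}, $f^*\calG$ is a Lie groupoid. This proves (2).

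Assume (2), and take $f\colon M\to\calG_0$ as in Lemma~\ref{l:watts}(2). It is versal at every point by Lemma~\ref{l:watts}(1). Given an object $x$, choose an arrow $g_0\colon f(z)\to x$. Since the source is a local subduction, $g_0$ extends to a smooth family $g(y)\colon f(y)\to f'(y)$ over a chart centred at $z$. The plot $f'$ passes through $x$ and is versal at $0$. Conjugation by $g$ identifies $\Iso(f',f')$ with an open subset of the arrow space of the Lie groupoid $f^*\calG$, and a chart at the unit is a versal plot. This proves (1).
\end{proof}

By \cite[Corollary 5.10]{Wat}, the Lie groupoid obtained is unique up to Morita equivalence in the Lie sense.

Being sub-Fr\'echet is not a Morita invariant: the pair groupoid of any non-empty diffeological space is equivalent to a point. To describe the essential image, we impose the condition on the isomorphism spaces instead. It then plays the part that representability of the diagonal plays for algebraic stacks.

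\begin{theorem}[The Essential Image]\label{t:image}
A diffeological groupoid $\calG$ is Morita equivalent to a Lie groupoid if and only if
\begin{enumerate}
\item $\Iso(p,q)$ is sub-Fr\'echet for all plots $p$ and $q$ of $\calG_0$, and
\item there is a smooth map $f\colon M\to\calG_0$ from a manifold, meeting every orbit and versal at every point, such that $\Iso(f,f)$ has a versal plot through every unit.
\end{enumerate}
In this case $f^*\calG$ is a Lie groupoid for every $f$ as in \textup{(2)}.
\end{theorem}

\begin{proof}
Suppose that (1) and (2) hold. By Lemma~\ref{l:versal lie}, $f^*\calG$ is Lie at every point. By Lemmas~\ref{l:watts}(1) and~\ref{l:units} it is a Lie groupoid, and it is Morita equivalent to $\calG$.

Conversely, take $f$ as in Lemma~\ref{l:watts}(2). It satisfies (2) by Lemma~\ref{l:watts}(1). Any two plots $p$ and $q$ locally have lifts to $f$, and these identify $\Iso(p,q)$ locally with a subset of $U_p\times U_q\times\Iso(f,f)$. So (1) holds.
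\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications \& Examples}\label{s:apps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We apply the criteria to quotients of Lie groupoids, to their subgroupoids, and to moduli problems. We then examine the hypotheses.

\subsection{Quotients \& Relation Groupoids}

A quotient of a Lie groupoid by a normal bundle of subgroups is always a diffeological groupoid. The following says when it is Lie.

\begin{corollary}[Quotients]\label{c:quotient}
Let $\calH$ be a Lie groupoid with second-countable arrow space. Let $\calH\to\calK$ be a smooth functor that is a diffeomorphism on objects and a subduction on arrows. Then $\calK$ is a Lie groupoid if and only if $\calK_1$ is sub-Fr\'echet.
\end{corollary}

\begin{proof}
The source of $\calK$ is a submersion because that of $\calH$ is. A plot through a unit of $\calK$ locally lifts to a plot through a point of the corresponding isotropy group of $\calH$. This group is covered by countably many charts of $\calH_1$ of the same dimension, so $\calK_1$ is finitely generated at the units. Apply Theorem~\ref{t:hilbert}.
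\end{proof}

The orbit relation of $\calH$ carries two diffeologies, one as a subset of $\calH_0^2$ and one as a quotient of $\calH_1$. Their difference obstructs $\calH$ from representing a gerbe; see \cite[Section 7.1]{Wat}.

\begin{corollary}[Relation Groupoids]\label{c:relation}
Let $\calH$ be a Lie groupoid with second-countable arrow space. If the two diffeologies on its orbit relation agree, then the relation is a Lie groupoid, and the dimension of the orbits of $\calH$ is locally constant.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{c:quotient}. Each source fibre of the relation is the quotient of a source fibre of $\calH$ by the isotropy group, and so is diffeomorphic to the orbit. The source fibres of a Lie groupoid have locally constant dimension.
\end{proof}

\subsection{Subgroupoids}

Every subgroup of a Lie group, with the subset diffeology, is a Lie group with possibly uncountably many components. The next corollary extends this well-known fact. The subgroupoid is not required to be closed.

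\begin{corollary}[Subgroupoids]\label{c:subgroupoid}
Let $\calG$ be a subgroupoid of a Lie groupoid, containing all the units, whose source is a submersion. Then $\calG$ is a Lie groupoid if and only if $\calG_1$ is locally euclidean, if and only if its rank is locally constant.
\end{corollary}

\begin{proof}
The space $\calG_1$ is sub-Fr\'echet. The rank is finite by invariance of domain, since the map $\phi$ of Lemma~\ref{l:boxes} injects an $(m+r)$-ball into the ambient arrow space. Apply Theorem~\ref{t:hilbert}.
\end{proof}

\subsection{Moduli Problems}

The diffeomorphism group of a closed manifold is sub-Fr\'echet. So is any set of tensor fields on that manifold, however singular the equations that define it.

\begin{corollary}[Action Groupoids]\label{c:moduli}
Let a sub-Fr\'echet diffeological group $\Gamma$ act smoothly on a sub-Fr\'echet space $Z$, with $Z/\Gamma$ Lindel\"of. Then $\Gamma\ltimes Z$ is Morita equivalent to a Lie groupoid if and only if it is of finite type at every point. In this case, a family in $Z$ that is versal at one point is versal at all nearby points.
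\end{corollary}

\begin{proof}
The source is the projection $\Gamma\times Z\to Z$, which is a local subduction. Apply Theorem~\ref{t:artin} and Proposition~\ref{p:openness}.
\end{proof}

\subsection{The Hypotheses}

The following examples show where the theorems stop.

\begin{examples}\label{x:sharp}
\noindent
\begin{enumerate}
\item Give the group $\RR$ the diffeology of all continuous parametrisations. It is locally euclidean, but its smooth functions are locally constant. So functional separation cannot be dropped from Theorem~\ref{t:hilbert}(2).

\item Let $\calG=(\RR^2\toto\RR)$ be the bundle of additive groups $(x,a)\mapsto x$. Take as plots of $\calG_1$ the smooth maps $(x,a)$ with $dx\wedge da=0$. This condition is preserved by fibrewise addition, so $\calG$ is a diffeological groupoid, and constant sections show that its source is a local subduction. Every smooth curve is a plot, and curves determine the D-topology \cite[Theorem 3.7]{CSW}. So $\calG_1$ has the usual topology, and the coordinates separate its points. It is not a manifold, since a smooth map of rank at most one from a disc is never injective. So in Theorem~\ref{t:hilbert}(2), the source cannot be merely a local subduction.

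\item Let $R\toto\RR^2$ be the orbit relation of $\mathrm{SO}(2)$. Its source fibre over $0$ is a point, while the others are circles. So with either of its two diffeologies it is not Lie at $0$. With the quotient diffeology, $R$ has submersive source and is finitely generated and functionally separated. So in Theorem~\ref{t:hilbert}(3), an embedding cannot be replaced by a smooth injection.

\item With the subset diffeology, the same $R$ is sub-Fr\'echet. Composing plots with rotations shows that its source is a local subduction, and that the identity of $\RR^2$ is versal at every point. If $R$ were Morita equivalent to a Lie groupoid, then it would be Lie at $0$ by Theorem~\ref{t:artin} and Proposition~\ref{p:openness}. So the requirement on $\Iso(f,f)$ cannot be dropped from Definition~\ref{d:finite type}.

\item The irrational torus $\RR/(\ZZ+\alpha\ZZ)$, viewed as a groupoid with one object, is of finite type, with the quotient map as versal plot. It is not Morita equivalent to a Lie groupoid, since every isotropy group of a pullback is again an irrational torus. So the sub-Fr\'echet condition cannot be dropped from Theorem~\ref{t:artin} or Theorem~\ref{t:image}.
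\end{enumerate}
\end{examples}

We do not know whether the implication from (3) to (1) in Theorem~\ref{t:hilbert} still holds when the source is only a local subduction. By Lemmas~\ref{l:versal lie} and~\ref{l:units}, it does hold if there is a versal plot through every unit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
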